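\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CV}{{\mathcal C}_V(\Omega)}
\newcommand{\MV}{{\mathcal M}_V(\Omega)}
\newcommand{\K}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof of the criticality dichotomy\\
for Schr\"odinger operators with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucia and Prashanth extended the subcritical/critical classification of nonnegative operators $-\Delta+V$ to potentials for which Harnack's inequality may fail. For ``balanced'' $V\in L^1_{loc}$ with $V^+\in L^p_{loc}$, $p>\frac N2$, they showed that three notions of subcriticality agree, and that criticality holds exactly when the nonnegative distributional supersolutions are the multiples of a single positive solution.

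We give a short proof of this theorem. An explicit test function, made of two Newtonian potentials, yields a Poincar\'e inequality in $L^1$ with weight $1+|V|$. One minimisation problem then produces both the ground state and the strict supersolutions. The balance hypothesis is never used, and turns out to follow from the other assumptions.
\end{abstract}

\section{Introduction}\label{s1}

\subsection{A short account of earlier work}

A classical theme in the study of Schr\"odinger operators is that positivity of the energy can be read off from positive supersolutions. Let $\Omega\subset\R^N$, $N\ge1$, be open and connected, let $V\in L^1_{loc}(\Omega)$, and put
$$
Q_V(\xi):=\int_\Omega\big\{|\nabla\xi|^2+V\xi^2\big\},\qquad \xi\in X,
$$
where $X$ is the space of real Lipschitz functions with compact support in $\Omega$. We write $Q_V\succeq0$ if $Q_V$ is nonnegative on $X$.

\begin{definition}
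The cone $\CV$ consists of all $u\in L^1_{loc}(\Omega)$ such that $u\ge0$, $u\not\equiv0$, $Vu\in L^1_{loc}(\Omega)$ and $-\Delta u+Vu\ge0$ as a distribution. The set of Riesz measures is $\MV:=\{-\Delta u+Vu: u\in\CV\}$.
\end{definition}

For potentials regular enough to give Harnack's inequality, the Agmon--Allegretto--Piepenbrink (AAP) principle says that $Q_V\succeq0$ exactly when a positive solution exists \cite{Si2}. Simon \cite{Si1} and Murata \cite{Mu} divided the nonnegative operators into subcritical and critical ones. Pinchover and Tintarev \cite{PT} expressed this division, for $V\in L^p_{loc}$ with $p>\frac N2$, as an alternative between a weighted spectral gap and a ground state.

Lucia and Prashanth \cite{LP} allowed $V^-$ to be merely locally integrable. Their main result, which collects Proposition 9.7 and Theorems 10.5, 10.7 and 10.19 of the extended version of \cite{LP}, reads as follows (see Definitions \ref{def:sub} and \ref{def:bal} for the terminology).

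\medskip

{\it Let $Q_V\succeq0$, let $V$ be balanced, and let $V^+\in L^p_{loc}(\Omega)$ with $p>\frac N2$. Then $L^1$-, global $L^2$- and feeble $L^2$-subcriticality are equivalent. They hold iff $\MV\ne\{0\}$, and iff $\CV$ contains infinitely many linearly independent functions. They fail iff $\CV=\{tu_0:t>0\}$ for a solution $u_0$ of $-\Delta u_0+Vu_0=0$.}

\medskip

The proof in \cite{LP} studies the completion of $X$ under $\sqrt{Q_V}$. It also uses Stampacchia's theory for measure data, Kato's inequality, Ancona's maximum principle, Hopf's lemma, $W^{2,p}$ estimates, and the Green function and Harnack inequality of $-\Delta+V^+$.

Two later works are close to this result. Buccheri, Orsina and Ponce \cite{BOP} treat Borel potentials in smooth bounded domains, and deduce nonnegativity and weighted gaps from solutions of a Dirichlet problem with measure data. Schmidt \cite{Sch} develops criticality theory for abstract closed forms, in terms of excessive functions. The theorem above concerns distributional supersolutions, for which one must also control the product $Vu$. We know of no proof of it other than that of \cite{LP}.

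In this note the theorem is proved, without the balance hypothesis, from the inequality
\begin{equation}\label{eq:P}
\int_K(1+|V|)\,|\xi|\ \le\ C\Big(\sqrt{Q_V(\xi)}+\Big|\int_E\xi\,\Big|\Big),\qquad\xi\in X,
\end{equation}
where $E,K\subset\Omega$ are compact sets of positive measure. It forces a minimising sequence for $Q_V$ on the hyperplane $\{\int_E\xi=1\}$ to converge strongly enough to pass to the limit in the equation. Apart from basic facts on integration, mollification and Sobolev spaces, we use only the fundamental solution of the Laplacian and the usual Poincar\'e inequality on a ball. No boundary value problem is solved, and none of the tools listed above is needed.

Several ingredients come from earlier work. Testing the form against a compactly supported subsolution is the idea of \cite[\S9.2]{LP}. What we add is a closed formula for such a function, together with the observation that the potential term, which is discarded there, gives the weight $|V|$ in \eqref{eq:P}. The formula is a relative of the convex substitutions that give lower bounds for Schr\"odinger equations; see \cite{GV} and its references. Inequality \eqref{eq:P} is an $L^1$ analogue of \cite[Theorem 1.4]{PT}. There the inequality is deduced from the ground state, and we argue in the opposite direction. Other borrowed arguments are credited where they occur.

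\medskip

\noindent{\bf Notations:}
\begin{enumerate}
\item[(i)] $\K$ is the family of compact subsets of $\Omega$ with positive measure.
\item[(ii)] For a ball $B$, $sB$ is the concentric ball with $s$ times the radius. An open ball $B$ is called \emph{small} if $5B\Subset\Omega$.
\item[(iii)] $f_\eps$ is the convolution of $f$ with a standard nonnegative mollifier supported in $\{|x|\le\eps\}$.
\end{enumerate}

\subsection{Contents of this note}

Section \ref{s2} fixes the definitions. Inequality \eqref{eq:P} is proved in \S\ref{s3}, the AAP principle in \S\ref{s4}, and the main result, Theorem \ref{thm:main}, in \S\ref{s5}.

Section \ref{s6} is a complement. It shows that the balance hypothesis of the main theorem is automatic, and it recovers the classification that \cite{LP} obtains without restriction on $V^+$.

\section{Preliminaries and the notions of criticality}\label{s2}

Let $a(\xi,\eta):=\int_\Omega\{\nabla\xi\cdot\nabla\eta+V\xi\eta\}$. For $\xi\in X$ we have $Q_V(\xi)=Q_V(\xi^+)+Q_V(\xi^-)$. If $Q_V\succeq0$, then for all $\xi,\eta\in X$,
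\begin{equation}\label{eq:basic}
Q_V(\xi^\pm)\le Q_V(|\xi|)=Q_V(\xi),\qquad a(\xi,\eta)^2\le Q_V(\xi)\,Q_V(\eta).
\end{equation}

\begin{definition}[{\cite[\S4]{LP}}]\label{def:sub}
Let $Q_V\succeq0$. The operator $-\Delta+V$ is
\begin{enumerate}
\item[\bf(i)] \emph{$L^1$-subcritical} if for every $K\in\K$ there is $C_K$ with $\int_K|\xi|\le C_K\sqrt{Q_V(\xi)}$ on $X$;
\item[\bf(ii)] \emph{globally $L^2$-subcritical} if $Q_V(\xi)\ge\int_\Omega w\xi^2$ on $X$ for some $w\ge0$ with $w,\,1/w\in L^1_{loc}(\Omega)$;
\item[\bf(iii)] \emph{feebly $L^2$-subcritical} if $Q_V(\xi)\ge c\int_K\xi^2$ on $X$ for some $c>0$ and some $K\in\K$.
\end{enumerate}
In each case it is called \emph{critical} if the condition fails.
\end{definition}

For $E\in\K$ define
$$
\lambda(E):=\inf\Big\{Q_V(\xi):\ \xi\in X,\ \int_E\xi=1\Big\}.
$$
If $Q_V\succeq0$, replacing an admissible $\xi$ by $|\xi|/\int_E|\xi|$ does not increase $Q_V$. So the infimum may be taken over $\xi\ge0$, and $\lambda(E)$ is the best constant in
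\begin{equation}\label{eq:lambda}
\lambda(E)\Big(\int_E|\xi|\Big)^2\le Q_V(\xi),\qquad\xi\in X.
\end{equation}
Thus $L^1$-subcriticality means that $\lambda(E)>0$ for all $E\in\K$.

Let $\Gamma(x)=\gamma(|x|)$ be the usual fundamental solution of $-\Delta$ in $\R^N$. In every dimension $\gamma$ is strictly decreasing. The only regularity of $V$ that we shall need is
\begin{equation}\tag{H}\label{H}
|\Gamma|*(V^+\chi_D)\ \text{ is bounded on $D$, for every ball }D\Subset\Omega .
\end{equation}
For $N\ge2$ this follows from H\"older's inequality if $V^+\in L^p_{loc}(\Omega)$ with $p>\frac N2$, since then $\Gamma\in L^{p'}_{loc}(\R^N)$. For $N=1$ it always holds.

\section{A Poincar\'e inequality for nonnegative operators}\label{s3}

\begin{lemma}\label{lem:ball}
Assume \eqref{H} and $Q_V\succeq0$. Given a small ball $B$ and $\theta>0$, there is a constant $C$ such that
$$
\int_B(1+|V|)\,|\xi|\le C\Big(\sqrt{Q_V(\xi)}+\int_F|\xi|\Big)
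$$
for all $\xi\in X$ and all measurable $F\subset B$ with $|F|\ge\theta$.
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$, and set
$$
f:=\frac{\chi_F}{|F|},\qquad W:=(1+2V^+)\chi_{5B},\qquad g:=\Gamma*f-\gamma(3r),\qquad z:=\Gamma*W+c .
$$
By \eqref{H} we can choose the constant $c$ and an integer $k\ge2$ so that $1\le z\le k$ on $5B$. Since $f$ is a probability density on $B$ bounded by $1/\theta$,
$$
g\le0\ \text{ outside }4B,\qquad g\ge m:=\gamma(2r)-\gamma(3r)>0\ \text{ on }B,\qquad g\le M\ \text{ on }5B,
$$
where $M$ depends only on $N,r,\theta$. Our test function is
$$
\Psi:=\frac{(g^+)^{k+1}}{z^k},
$$
extended by zero outside $4B$. It satisfies $\Psi\ge m^{k+1}/k^k$ on $B$.

To differentiate it, take $0<\eps<r/2$ and put $\Psi^\eps:=(g_\eps^+)^{k+1}/z_\eps^k$ on $\frac92B$, where $g_\eps^+=\max\{g_\eps,0\}$. On that ball $1\le z_\eps\le k$ and $g_\eps\le M$, while $g_\eps\le0$ near its boundary. Hence $\Psi^\eps\in C^2_c(\frac92B)$ and $0\le\Psi^\eps\le M^{k+1}$. Where $g_\eps\le0$ we have $\Delta\Psi^\eps=0$. Where $g_\eps>0$, writing $t:=g_\eps/z_\eps$, we compute
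\begin{align*}
\nabla\Psi^\eps&=(k+1)t^k\nabla g_\eps-kt^{k+1}\nabla z_\eps,\\
\Delta\Psi^\eps&=(k+1)t^k\Delta g_\eps-kt^{k+1}\Delta z_\eps+k(k+1)z_\eps t^{k-1}|\nabla t|^2 .
\end{align*}
Now $-\Delta g_\eps=f_\eps$, $-\Delta z_\eps=W_\eps$, $t\le M$, and $kt^{k+1}\ge z_\eps t^{k+1}=\Psi^\eps$. So $-\Delta\Psi^\eps\le Af_\eps-W_\eps\Psi^\eps$ everywhere, with $A:=(k+1)M^k$. Consequently
$$
a(\Psi^\eps,\eta)+\int_\Omega(W_\eps-V)\Psi^\eps\eta\ \le\ A\int_\Omega f_\eps\eta\qquad\text{for all }0\le\eta\in X.
$$
The choice $\eta=\Psi^\eps$ gives $Q_V(\Psi^\eps)\le AM^{k+1}+M^{2k+2}\int_{5B}V^+=:C_0^2$. The choice $\eta=|\xi|$ and \eqref{eq:basic} then give
$$
\int_\Omega(W_\eps-V)\Psi^\eps|\xi|\ \le\ C_0\sqrt{Q_V(\xi)}+A\int_\Omega f_\eps|\xi| .
$$
As $\eps\to0$, $W_\eps\to W$ and $f_\eps\to f$ in $L^1$, and $\Psi^\eps\to\Psi$ boundedly and a.e. Since $W-V=1+|V|$ on $5B$, we obtain
$$
\frac{m^{k+1}}{k^k}\int_B(1+|V|)|\xi|\ \le\ \int_\Omega(1+|V|)\Psi|\xi|\ \le\ C_0\sqrt{Q_V(\xi)}+\frac A\theta\int_F|\xi| .
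$$
None of the constants depends on $F$ or $\xi$.
\end{proof}

\begin{theorem}\label{thm:P}
Assume \eqref{H} and $Q_V\succeq0$. For all $E,K\in\K$ there is a constant $C$ for which \eqref{eq:P} holds.
\end{theorem}

\begin{proof}
Enlarging $K$, we may suppose $E\subset K$. As $\Omega$ is connected, $K$ is covered by finitely many small balls $B_1,\dots,B_n$ whose union is connected. Let $F\subset E$ be measurable with $|F|\ge|E|/2$. Some $B_i$ meets $F$ in measure at least $|E|/(2n)$, so Lemma \ref{lem:ball} bounds $\int_{B_i}(1+|V|)|\xi|$ by a multiple of $\sqrt{Q_V(\xi)}+\int_F|\xi|$. Such a bound passes from $B_i$ to any $B_j$ that meets it, by the lemma applied to the subset $B_i\cap B_j$ of $B_j$. After at most $n$ steps,
\begin{equation}\label{eq:chain}
\int_K(1+|V|)|\xi|\le C_1\Big(\sqrt{Q_V(\xi)}+\int_F|\xi|\Big),\qquad\xi\in X,
\end{equation}
with $C_1$ independent of $F$.

Fix $\xi\in X$. Changing its sign if necessary, we may suppose that $F:=E\cap\{\xi\ge0\}$ has measure at least $|E|/2$. Since $\xi^-$ vanishes on $F$, \eqref{eq:chain} and \eqref{eq:basic} give $\int_E\xi^-\le C_1\sqrt{Q_V(\xi)}$. Therefore
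$$
\int_E|\xi|=\int_E\xi+2\int_E\xi^-\le\Big|\int_E\xi\,\Big|+2C_1\sqrt{Q_V(\xi)}.
$$
Inserting this in \eqref{eq:chain} with $F=E$ proves \eqref{eq:P}.
\end{proof}

\section{The AAP principle for distributional supersolutions}\label{s4}

\subsection{From a supersolution to $Q_V\succeq0$}

The next statement is the classical Picone inequality with its remainder term. The positivity of $u$ goes back to Ancona \cite{An}. We obtain it along the way by the logarithmic argument of Brezis and Ponce \cite{BP}.

\begin{proposition}\label{prop:picone}
Let $V\in L^1_{loc}(\Omega)$, and let $u\in\CV$ satisfy $-\Delta u+Vu\ge h$ with $0\le h\in L^1_{loc}(\Omega)$. Then $u>0$ a.e., $\log u\in H^1_{loc}(\Omega)$, and
\begin{equation}\label{eq:picone}
\int_\Omega|\nabla\xi-\xi\nabla\log u|^2+\int_\Omega\frac hu\,\xi^2\ \le\ Q_V(\xi),\qquad\xi\in X.
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta>0$ and $v:=u_\eps+\delta$. For small $\eps$ we have $\Delta v\le(Vu-h)_\eps$ near the support of $\xi$, and so
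$$
\int_\Omega|\nabla\xi-\xi\nabla\log v|^2
=\int_\Omega\Big\{|\nabla\xi|^2-\nabla v\cdot\nabla\frac{\xi^2}v\Big\}
\le\int_\Omega\Big\{|\nabla\xi|^2+\frac{(Vu-h)_\eps}{v}\,\xi^2\Big\}.
$$
Let $\eps\to0$. The right side converges, because $(Vu-h)_\eps$ converges in $L^1_{loc}$ and $1/v$ converges boundedly and a.e. Taking $\xi=1$ on any given ball shows that $\nabla\log v$ stays bounded in $L^2_{loc}$. Since $\log v\to\ell_\delta:=\log(u+\delta)$ in $L^1_{loc}$, it follows that $\ell_\delta\in H^1_{loc}$ and that the gradients converge weakly in $L^2_{loc}$. By lower semicontinuity,
\begin{equation}\label{eq:delta}
\int_\Omega|\nabla\xi-\xi\nabla\ell_\delta|^2+\int_\Omega\frac{h\,\xi^2}{u+\delta}
\le\int_\Omega\Big\{|\nabla\xi|^2+\frac u{u+\delta}V\xi^2\Big\}.
\end{equation}
The right side is bounded independently of $\delta$, hence so is $\nabla\ell_\delta$ in $L^2_{loc}$. On a ball $B\Subset\Omega$, the usual Poincar\'e inequality gives
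$$
\sup_{\delta>0}\int_B\int_B|\ell_\delta(x)-\ell_\delta(y)|^2\,dx\,dy<\infty .
$$
If $u(x)>0=u(y)$, the integrand tends to infinity as $\delta\to0$. By Fatou's lemma, either $u=0$ a.e.\ in $B$ or $u>0$ a.e.\ in $B$. As $\Omega$ is connected and $u\not\equiv0$, we get $u>0$ a.e.\ in $\Omega$.

By Fatou's lemma again, the double integral is finite with $\log u$ in place of $\ell_\delta$, so $\log u\in L^2(B)$. Hence $\ell_\delta$ decreases to $\log u$ in $L^2_{loc}$, and the gradients converge weakly. Letting $\delta\to0$ in \eqref{eq:delta} proves \eqref{eq:picone}.
\end{proof}

\subsection{From $Q_V\succeq0$ to a supersolution}

\begin{lemma}\label{lem:min}
Let $Q_V\succeq0$ and $E\in\K$. Choose $0\le\xi_n\in X$ with $\int_E\xi_n=1$ and $Q_V(\xi_n)\to\lambda(E)$. Then, as $n,l\to\infty$,
$$
Q_V(\xi_n-\xi_l)\to0\qquad\text{and}\qquad a(\xi_n,\varphi)\to\lambda(E)\int_E\varphi\quad\text{for all }\varphi\in X.
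$$
\end{lemma}

\begin{proof}
The quadratic form $R(\xi):=Q_V(\xi)-\lambda(E)(\int_E\xi)^2$ is nonnegative, and $R(\xi_n)\to0$. Hence $Q_V(\xi_n-\xi_l)=R(\xi_n-\xi_l)\le2R(\xi_n)+2R(\xi_l)\to0$. The Cauchy--Schwarz inequality for $R$ gives $|a(\xi_n,\varphi)-\lambda(E)\int_E\varphi|^2\le R(\xi_n)R(\varphi)\to0$.
\end{proof}

\begin{proposition}\label{prop:exist}
Assume \eqref{H} and $Q_V\succeq0$. For every $E\in\K$ there is $u_E\in\CV$ with
\begin{equation}\label{eq:uE}
-\Delta u_E+Vu_E=\lambda(E)\chi_E\quad\text{in }{\mathcal D}'(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Take $\xi_n$ as in Lemma \ref{lem:min}. Since $\int_E(\xi_n-\xi_l)=0$, Theorem \ref{thm:P} shows that $\{\xi_n\}$ is Cauchy in $L^1(K,(1+|V|)dx)$ for every $K\in\K$. Its limit $u_E$ is nonnegative, $\int_Eu_E=1$, and $u_E,\,Vu_E\in L^1_{loc}(\Omega)$. For $\varphi\in C^2_c(\Omega)$,
\[
\int_\Omega u_E(-\Delta\varphi+V\varphi)=\lim_n\int_\Omega\xi_n(-\Delta\varphi+V\varphi)=\lim_na(\xi_n,\varphi)=\lambda(E)\int_E\varphi.\qedhere
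\]
\end{proof}

Propositions \ref{prop:picone} and \ref{prop:exist} contain the AAP principle of \cite[Theorem 7.8]{LP}:

\begin{corollary}
If $\CV\ne\emptyset$, then $Q_V\succeq0$. Under \eqref{H} the converse also holds.
\end{corollary}

\section{Subcritical and critical operators in terms of $\MV$ and $\CV$}\label{s5}

\begin{theorem}\label{thm:main}
Let $V\in L^1_{loc}(\Omega)$ and $Q_V\succeq0$. If $N\ge2$, assume that $V^+\in L^p_{loc}(\Omega)$ for some $p>\frac N2$, or only that \eqref{H} holds. Then the following are equivalent:
\begin{enumerate}
\item[\rm\bf(i)] $-\Delta+V$ is $L^1$-subcritical;
\item[\rm\bf(ii)] $-\Delta+V$ is globally $L^2$-subcritical;
\item[\rm\bf(iii)] $-\Delta+V$ is feebly $L^2$-subcritical;
\item[\rm\bf(iv)] $\lambda(E)>0$ for some $E\in\K$;
\item[\rm\bf(v)] $\CV$ contains infinitely many linearly independent functions;
\item[\rm\bf(vi)] $\CV$ contains two linearly independent functions;
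\item[\rm\bf(vii)] $\MV\ne\{0\}$.
\end{enumerate}
They fail if and only if $\CV=\{tu_0:t>0\}$ for an a.e.\ positive distributional solution $u_0$ of $-\Delta u_0+Vu_0=0$.
\end{theorem}

\begin{proof}
{\bf(i) $\Rightarrow$ (ii).} Take $E_1\subset E_2\subset\cdots$ in $\K$ whose interiors cover $\Omega$. Each $\lambda(E_j)$ is positive. By \eqref{eq:uE} and \eqref{eq:picone},
\begin{equation}\label{eq:hardy}
\lambda(E)\int_E\frac{\xi^2}{u_E}\le Q_V(\xi),\qquad\xi\in X,\ E\in\K .
\end{equation}
Hence $w:=\sum_{j\ge1}2^{-j}\lambda(E_j)\chi_{E_j}/u_{E_j}$ satisfies $\int_\Omega w\xi^2\le Q_V(\xi)$ on $X$, and in particular $w\in L^1_{loc}(\Omega)$. On $E_j$ we have $1/w\le2^ju_{E_j}/\lambda(E_j)$, so $1/w\in L^1_{loc}(\Omega)$.

\smallskip
{\bf(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv).} The weight $w$ is at least some $c>0$ on some $E\in\K$. For the second implication use $(\int_E\xi)^2\le|E|\int_E\xi^2$.

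\smallskip
{\bf(iv) $\Rightarrow$ (i).} Combine \eqref{eq:P} and \eqref{eq:lambda}.

\smallskip
{\bf(i) $\Rightarrow$ (v), (vii).} Let $E$ run through a sequence of disjoint closed balls in $\Omega$. The Riesz measures $\lambda(E)\chi_E$ are nonzero and have disjoint supports, so the functions $u_E$ are linearly independent.

\smallskip
{\bf(v) $\Rightarrow$ (vi) $\Rightarrow$ (iii).} The first implication is trivial. For the second we use the Hardy weight of the supersolution construction (see \cite{DFP}). If $u,v\in\CV$, then \eqref{eq:picone} for $u$ and for $v$, with the triangle inequality in $L^2$, gives
$$
\int_\Omega\Big|\nabla\log\frac uv\Big|^2\xi^2\le4\,Q_V(\xi),\qquad\xi\in X.
$$
If $u/v$ is not constant, then $|\nabla\log(u/v)|$ is at least some $c>0$ on some $K\in\K$. This gives (iii).

\smallskip
So (i)--(vi) are equivalent and imply (vii). Suppose they fail, and fix $E\in\K$. Then $\lambda(E)=0$, so $u_0:=u_E$ solves $-\Delta u_0+Vu_0=0$. It is positive a.e.\ by Proposition \ref{prop:picone}. Since (vi) fails, $\CV=\{tu_0:t>0\}$, and so (vii) fails too. Conversely, a cone of this form violates (vi).
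\end{proof}

\section{Balanced potentials and unrestricted $V^+$}\label{s6}

We recall the balance condition of \cite[\S6.1]{LP} in its sequential form.

\begin{definition}\label{def:bal}
The potential $V$ is \emph{balanced} if $Q_V\succeq0$ and each closed ball $B\subset\Omega$ lies in an open set $U\Subset\Omega$ with the following property. Whenever $\{\xi_n\}\subset X$ is Cauchy for $\sqrt{Q_V}$ and tends to $u$ in $L^1(U)$, one has $Vu\in L^1(B)$ and $\int_BV\xi_n\varphi\to\int_BVu\varphi$ for all $\varphi\in C^2_c(B)$.
\end{definition}

\begin{corollary}
If \eqref{H} holds and $Q_V\succeq0$, then $V$ is balanced.
\end{corollary}

\begin{proof}
For any such $U$ and $\{\xi_n\}$, \eqref{eq:P} with $E=K=B$ shows that $\{\xi_n\}$ is Cauchy in $L^1(B,(1+|V|)dx)$. Hence $V\xi_n\to Vu$ in $L^1(B)$.
\end{proof}

The last theorem recovers the equivalences of \cite[Proposition 9.1 and Theorem 8.12]{LP}, and removes the balance hypothesis from the first of them. For closed forms, the passage from $L^1$ to $L^2$ inequalities is part of the theory in \cite{Sch}. We use the convexity inequality for gradients \cite[Theorem 7.8]{LL}, namely $|\nabla\sqrt{\xi^2+\eta^2}|^2\le|\nabla\xi|^2+|\nabla\eta|^2$ a.e.\ for $\xi,\eta\in X$.

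\begin{theorem}
Let $V\in L^1_{loc}(\Omega)$ and $Q_V\succeq0$.
\begin{enumerate}
\item[\rm\bf(i)] $-\Delta+V$ is $L^1$-subcritical iff it is globally $L^2$-subcritical.
\item[\rm\bf(ii)] Both properties hold if some $u\in\CV$ solves $-\Delta u+Vu=f$, where $f\in L^1_{loc}(\Omega)$ has a positive lower bound on each compact set. The converse is true if $V$ is balanced.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf(i)} One direction follows from $(\int_K|\xi|)^2\le\int_Kw^{-1}\int_Kw\xi^2$. For the other, let the operator be $L^1$-subcritical and let $E\in\K$. The sequence of Lemma \ref{lem:min} then converges in $L^1_{loc}(\Omega)$ to some $u_E\ge0$ with $\int_Eu_E=1$. For $\xi\in X$ and $s>0$, \eqref{eq:lambda} and the convexity inequality give
$$
\lambda(E)\Big(\int_E\sqrt{\xi_n^2+s\xi^2}\Big)^2\le Q_V\Big(\sqrt{\xi_n^2+s\xi^2}\Big)\le Q_V(\xi_n)+sQ_V(\xi).
$$
Letting $n\to\infty$ and using $x^2-1\ge2(x-1)$, we find
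$$
2\lambda(E)\int_E\frac{\sqrt{u_E^2+s\xi^2}-u_E}{s}\le Q_V(\xi).
$$
As $s\to0$, Fatou's lemma shows that $u_E>0$ a.e.\ on $E$ and that \eqref{eq:hardy} holds. The weight $w$ is now built exactly as in the proof of Theorem \ref{thm:main}.

\smallskip
{\bf(ii)} Given $u$ and $f$, Proposition \ref{prop:picone} shows that $w=f/u$ is a weight as in Definition \ref{def:sub}(ii). Conversely, let $V$ be balanced and the operator $L^1$-subcritical. By Definition \ref{def:bal} and Lemma \ref{lem:min}, the functions $u_E$ of part (i) lie in $\CV$ and solve \eqref{eq:uE}. With $E_j$ as in the proof of Theorem \ref{thm:main}, choose $c_j>0$ such that
$$
\sum_jc_j\Big(\lambda(E_j)+\int_{E_j}(1+|V|)u_{E_j}\Big)<\infty .
$$
Then $u=\sum_jc_ju_{E_j}$ and $f=\sum_jc_j\lambda(E_j)\chi_{E_j}$ have the required properties.
\end{proof}

\end{document}
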